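\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand\ve{\varepsilon}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cI{\mathcal{I}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\bC{\mathbb{C}}
\newcommand\bE{\mathbb{E}}
\newcommand\bQ{\mathbb{Q}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\ga{\mathfrak{a}}
\newcommand\gb{\mathfrak{b}}
\newcommand\gP{\mathfrak{P}}
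\newcommand\gQ{\mathfrak{Q}}
\newcommand\se{\mathsf{e}}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\N{N}
\DeclareMathOperator\hgt{ht}

\title[The remainder in the count of Weil numbers]{The size of the remainder in the count of Weil numbers belonging to a fixed number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a CM field of degree $2g$. Boxall proved that the number of Weil numbers $\alpha\in K$ with $\alpha\overline{\alpha}\leq x$ is $xP(\log x)+O(x^{1-\delta})$ for some $\delta>0$ depending on $K$. We show that the remainder is $O(x^{\Theta+\ve})$, where $\Theta$ bounds the real parts of the zeros of one Dedekind zeta function. By the quasi-Riemann hypothesis, $\delta$ can therefore be taken independent of $K$. Given the extended Riemann hypothesis, of which proofs have recently been announced, we show for every $K$ with $g\geq 2$ that the remainder has exact order $x^{1/2-2^{-g-1}}$, in mean square and for almost all $x$. We obtain an asymptotic formula for its mean square and a limit law with entire density. It follows that $1/2$ is the supremum of the values of $\delta$ valid for all fields. The same results hold for points of bounded height on the associated torus.
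\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the main results}
Let $F$ be a number field. An algebraic integer $\alpha\in F$ is a \emph{Weil number} if $|\phi(\alpha)|^2$ is one and the same positive integer, written $\alpha\overline\alpha$, for all embeddings $\phi:F\to\bC$. Let $\cN(F,x)$ count the Weil numbers of $F$ with $\alpha\overline\alpha\leq x$. We assume that $F$ contains a CM field, and write $K$ for its largest CM subfield and $2g$ for the degree of $K$. Boxall \cite[Theorems 1.1 and 1.5]{Box} proved that
\begin{equation}\label{eq:box}
\cN(F,x)=xP(\log x)+\Delta(x),\qquad \Delta(x)=O(x^{1-\delta}).
\end{equation}
Here $P$ is a polynomial of degree $\rho_K-1$, where $\rho_K$ is the number of Galois orbits of CM types of $K$, and $\delta>0$ is an unspecified constant depending on the field. Our purpose is to find the size of $\Delta(x)$. Put
\[
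d=2^g,\qquad \kappa=\frac12-\frac1{2d}=\frac12-\frac{1}{2^{g+1}}.
\]
Let $L\subset\bC$ be the Galois closure of $K$ and $\tilde L$ the Hilbert class field of $L$. Let $\Theta\in[\frac12,1]$ be the supremum of the real parts of the zeros of the Dedekind zeta function of $\tilde L$.

\begin{theo}\label{theo:upper}
For every $\ve>0$ we have $\Delta(x)=O(x^{\Theta+\ve})$.
\end{theo}

The next theorem is the principal result of the paper.

\begin{theo}\label{theo:main}
Suppose that $g\geq2$ and $\Theta<\frac12+2^{-g-1}$.

\textup{(i)} There are constants $C_K>0$ and $a>0$ such that
\[
\int_1^X\Delta(x)^2\,dx=C_KX^{1+2\kappa}+O(X^{1+2\kappa-a}).
\]
The value of $C_K$ is given by \eqref{eq:CK}.

\textup{(ii)} There is a probability density $f_K$ on $\bR$, which extends to an entire function, such that for every interval $I$
\[
\lim_{X\to\infty}\frac1X\operatorname{meas}\{x\in[1,X]\mid x^{-\kappa}\Delta(x)\in I\}=\int_If_K(u)\,du.
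\]

\textup{(iii)} If $\psi(x)\to\infty$, however slowly, then $x^\kappa/\psi(x)\leq|\Delta(x)|\leq x^\kappa\psi(x)$ outside a set of density zero. Moreover
\[
\limsup_{x\to\infty}x^{-\kappa}\Delta(x)=+\infty,\qquad \liminf_{x\to\infty}x^{-\kappa}\Delta(x)=-\infty.
\]
\end{theo}

The number $\Theta$ is controlled by two statements from the literature of 2026.
\begin{itemize}
\item[(Z1)] \emph{There is an absolute constant $B<1$ such that no Dedekind zeta function vanishes in $\Re(s)>B$.} This is Corollary 19.2 of Liu \cite{Liu1} (see also \cite{CW}). It extends the quasi-Riemann hypothesis of OpenAI \cite{OAI} to all number fields.
\item[(Z2)] \emph{All zeros of a Dedekind zeta function in $0<\Re(s)<1$ have real part $\frac12$.} For totally real and CM fields this is Theorem 1.1 of Liu \cite{Liu2}. Proofs of the extended Riemann hypothesis in general are announced in \cite{ERH}.
\end{itemize}
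These are recent preprints whose proofs we have not checked. For that reason the theorems are stated in terms of $\Theta$, and their proofs use neither (Z1) nor (Z2). Inserting the two statements gives the following at once.

\begin{coro}\label{coro:main}
Granting \textup{(Z1)}, formula \eqref{eq:box} holds for all $F$ with one absolute constant $\delta>0$. Granting \textup{(Z2)}, we have
\[
\cN(F,x)=xP(\log x)+O(x^{1/2+\ve})
\]
for all $F$, and the conclusions of Theorem~\ref{theo:main} hold for all $F$ with $g\geq2$. In particular, the supremum of the $\delta$ for which \eqref{eq:box} holds for all $F$ is then exactly $\frac12$.
\end{coro}

For an individual field one expects $\Delta(x)=O(x^{\kappa+\ve})$ for \emph{all} $x$. We do not prove this. Theorem~\ref{theo:main} gives that bound in mean square and for almost all $x$, and shows that it fails with $\ve=0$. For $F=\bQ(i)$ the pointwise statement is the conjecture in Gauss's circle problem.

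Boxall also counts rational points on a torus $V^K$ with
\[
V^K(\bQ)=\{\alpha\in K^\times\mid\alpha\overline\alpha\in\bQ\}/\bQ^\times,
\]
ordered by an anticanonical height which we recall in \eqref{eq:height}. Let $Z_h(s)$ be the corresponding height zeta function, and let $Z_0(s)=\sum(\alpha\overline\alpha)^{-s}$, the sum being over the Weil numbers of $K$. In \cite[Theorem 1.3]{Box} both are continued to $\Re(s)>\frac12$.

\begin{theo}\label{theo:height}
\textup{(i)} Theorems~\ref{theo:upper} and \ref{theo:main} also hold, with another polynomial $P$, constant $C_K$ and density $f_K$, for the number of points of $V^K(\bQ)$ of height at most $x$.

\textup{(ii)} The functions $Z_0$ and $Z_h$ are meromorphic on $\Re(s)>\frac13$, and they have no pole other than $s=1$ in $\Re(s)>\max(\frac13,\frac\Theta2)$.
\end{theo}

\subsection{Strategy of the proof of Theorem~\ref{theo:main}}
As in \cite{Box}, we write $Z_0$ as a finite sum of Euler products $\Pi_\chi(s)H_\chi(s)$, up to a constant factor. Here $\Pi_\chi$ is a product of Hecke $L$-functions of total degree $d$, and $H_\chi$ converges absolutely for $\Re(s)>\frac12$. All the $\Pi_\chi$ have the same conductor $D$ and the same gamma factor. Their functional equations suggest an expansion of Hardy--Vorono\"{\i} type,
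\begin{equation}\label{eq:formal}
\Delta(x)\approx\sum_{r}c(r)\sqrt{x/r}\;J_1\bigl(2\pi d\,(rx/D)^{1/d}\bigr),
\end{equation}
in which $r$ runs over the positive \emph{rational} numbers. The numerator of $r$ comes from $\Pi_{\overline\chi}(1-s)$ and its denominator from $H_\chi(s)$.

There are two difficulties. The first is that the relevant line $\Re(s)=\kappa$ lies to the left of $\Re(s)=\frac12$. The series $H_\chi$ does not converge absolutely there, so \eqref{eq:formal} cannot be obtained by summing the classical expansions for the $\Pi_\chi$ term by term. We extract from $H_\chi$ a quotient of Hecke $L$-functions in the variable $2s$, and show that it has no pole at $s=\frac12$. We then prove \eqref{eq:formal} in mean square by applying Plancherel's theorem on two lines, one on each side of $\Re(s)=\kappa$.

The second difficulty is that the contributions of the different characters $\chi$ to $c(r)$ might cancel. We separate the characters at auxiliary primes to find one non-zero coefficient. Completely split primes then produce enough further coefficients to make the limit law analytic.

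\subsection{Earlier work}
The counting of Weil numbers in a fixed field begins with Greaves and Odoni \cite{GO}. The asymptotic formula for points of bounded height on anisotropic tori is due to Batyrev and Tschinkel \cite{BT}. The group $\cC^w_K$, the sum over its characters and the products $\Pi_\chi$ used below are Boxall's. We know of no later improvement of \eqref{eq:box}. For comparison, Landau's classical bound for an $L$-function of degree $2^g$ corresponds to $\delta=2/(2^g+1)$, which tends to zero with $1/g$. Theorem~\ref{theo:upper} is a short consequence of Boxall's factorisation and an argument of Littlewood; the new work lies in Theorem~\ref{theo:main}.

The models for Theorem~\ref{theo:main} are the mean square theorems of Cram\'er \cite{Cra}, Tong \cite{Tong} and Chandrasekharan and Narasimhan \cite{CN}, and Heath-Brown's limit law \cite{HB}. We borrow from the last of these the splitting into independent random variables. These works concern series with an exact functional equation, such as $Z_0$ when $g=1$. For series with zeta functions in the denominator, $\Omega$-results were obtained by Schinzel \cite{Sch} and by K\"uhleitner and Nowak \cite{KN}.

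Continuing an Euler product by extracting $L$-functions in $2s,3s,\dots$ is the method of Estermann, Kurokawa and Moroz; see \cite{Alb}. Lemma~\ref{lemm:carlson} is a quantitative variant of Carlson's mean value theorem. The separation of characters in Proposition~\ref{prop:nonzero} is in the spirit of the linear independence theorem of \cite{KMP}.

\subsection{Plan of the paper}
In \S\,\ref{sec:types} we attach Hecke $L$-functions to sums of CM types. In \S\,\ref{sec:euler} we factor the Euler products and prove Theorems~\ref{theo:upper} and \ref{theo:height}(ii). The expansion \eqref{eq:formal} is established in \S\,\ref{sec:voronoi}, and the proof of Theorem~\ref{theo:main} is completed in \S\,\ref{sec:law}. The two counting problems are treated together, which proves Theorem~\ref{theo:height}(i). An example with $g=2$ is given in \S\,\ref{sec:example}.

We write $s=\sigma+it$. Implied constants may depend on $K$, on $\ve$ and on any abscissa that has been fixed. The letters $a$ and $b$ denote a small and a large positive constant with the same dependence; they may change from line to line.

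\section{Weil numbers and CM types}\label{sec:types}

\subsection{Weil numbers and their ideals}
Let $I^w_K$ be the group of fractional ideals $\ga$ of $K$ such that $\ga\overline\ga$ is generated by a rational number. Let $P^w_K$ be the subgroup of ideals $\alpha\cO_K$ with $\alpha\overline\alpha\in\bQ^\times$, and put $\cC^w_K=I^w_K/P^w_K$. Write $\cI_n$ for the set of integral ideals with $\ga\overline\ga=n\cO_K$, and $w_K$ for the number of roots of unity in $K$.

\begin{lemm}\label{lemm:basic}
Every Weil number of $F$ lies in $K$. Every integral ideal in $P_K^w$ is generated by exactly $w_K$ Weil numbers. The group $\cC^w_K$ is finite.
\end{lemm}

\begin{proof}
A Weil number $\alpha$ generates a totally real field or a CM field \cite[Proposition 2.10]{Box}. So $K(\alpha)$ is a CM field, and equals $K$ by maximality. The quotient of two Weil numbers generating the same ideal is a unit with all conjugates of modulus one, hence a root of unity.

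Let $K_0$ be the maximal real subfield of $K$. If $\alpha\cO_K\in I^w_K$, then $\alpha\overline\alpha=qu$ with $q\in\bQ_{>0}$ and $u\in\cO_{K_0}^\times$. The ideal lies in $P^w_K$ exactly when $u$ is the norm of a unit of $K$. Thus the kernel of $\cC_K^w\to\Pic(\cO_K)$ embeds in the finite group $\cO_{K_0}^\times/\N_{K/K_0}\cO_K^\times$.
\end{proof}

An integral ideal or element is \emph{reduced} if no rational prime divides it. For a reduced $\ga\in\cI_n$ put
\begin{equation}\label{eq:height}
\hgt(\ga)=n\prod_pp^{-2\nu_p(\ga)/e_p}.
\end{equation}
Here $e_p$ is the ramification index of $p$ in $L$, and $\nu_p(\ga)$ is the least order of $\ga\cO_L$ at a prime of $L$ above $p$. Note that $0\leq\nu_p(\ga)<e_p$ and $2\nu_p(\ga)\leq e_p\ord_pn$. A point of $V^K(\bQ)$ has two reduced representatives $\pm\alpha$, and its height is $\hgt(\alpha\cO_K)$. This is \cite[Proposition 3.8]{Box}, and it may be taken here as the definition.

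\subsection{Types of weight $k$}
Let $G=\Gal(L/\bQ)$ and $\ell=|G|$, and let $G^E$ be the subgroup fixing a subfield $E$. Complex conjugation $\mathsf c$ is central in $G$. The word \emph{ramified} will always mean ramified in $L$.

A \emph{type of weight $k$} is a function $\Phi:G/G^K\to\bZ_{\geq0}$ with $\Phi(\gamma)+\Phi(\mathsf c\gamma)=k$ for all $\gamma$. These form a set $\cT_k$ with $(k+1)^g$ elements, on which $G$ acts by $(\tau\Phi)(\gamma)=\Phi(\tau^{-1}\gamma)$. The elements of $\cT_1$ are the indicator functions of the $d$ CM types. If $k\geq1$, the support of any $\Phi\in\cT_k$ contains a CM type. By induction,
\begin{equation}\label{eq:sum}
\text{every element of $\cT_k$ is a sum of $k$ elements of $\cT_1$.}
\end{equation}

Suppose that $G^E$ fixes $\Phi\in\cT_k$. For $\beta\in E^\times$ put
\[
\N_{\Phi,E}(\beta)=\prod_{\gamma\in G^E\backslash G}\gamma^{-1}(\beta)^{\Phi(\gamma)}.
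\]
This element is fixed by $G^K$, and its product with its conjugate is $\N_{E/\bQ}(\beta)^k$. Apply the same formula to $\gb\cO_L$, where $\gb$ is a fractional ideal of $E$ prime to the ramified primes. The result is a $G^K$-invariant ideal of $L$ prime to the ramified primes, so it comes from an ideal $\N_{\Phi,E}(\gb)\in I^w_K$. We obtain a homomorphism $\N_{\Phi,E}:\Pic(\cO_E)\to\cC^w_K$, which generalises the reflex norm. Directly from the definition,
\begin{equation}\label{eq:trans}
\N_{\tau\Phi,\tau E}\circ\tau=\N_{\Phi,E},\qquad \N_{\Phi,E'}=\N_{\Phi,E}\circ\N_{E'/E}\quad(E\subseteq E'\subseteq L).
\end{equation}

Let $\Omega$ be a finite $G$-set equipped with a $G$-map $\omega\mapsto\Phi_\omega$ to $\cT_k$, and let $\chi$ be a character of $\cC^w_K$. For $\omega\in\Omega$, let $E_\omega$ be the field fixed by the stabiliser of $\omega$. Then $\chi_\omega=\chi\circ\N_{\Phi_\omega,E_\omega}$ is a character of $\Pic(\cO_{E_\omega})$, and we put
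\[
L(\Omega,\chi,s)=\prod_{\omega\in G\backslash\Omega}L(\chi_\omega,s).
\]
By \eqref{eq:trans}, the factors do not depend on the representatives chosen.

\begin{lemm}\label{lemm:local}
Let $p$ be unramified, let $\gQ$ be a prime of $L$ above $p$, and let $G_p$ be its decomposition group. There is a bijection $\Phi\mapsto\ga(\Phi)$ from the set $\cT_k^{G_p}$ of fixed types onto $\cI_{p^k}$, for each $k$, and these bijections take sums to products. The Euler factor of $L(\Omega,\chi,s)$ at $p$ is
\[
\prod_{O\in G_p\backslash\Omega}\Bigl(1-\chi\Bigl(\ga\Bigl(\sum_{\omega\in O}\Phi_\omega\Bigr)\Bigr)p^{-|O|s}\Bigr)^{-1}.
\]
\end{lemm}

\begin{proof}
To an ideal $\ga$ of $K$ supported above $p$ attach the function $\gamma\mapsto\ord_{\gamma^{-1}\gQ}(\ga\cO_L)$. Since $p$ is unramified, this identifies such ideals with the integer-valued functions on $G_p\backslash G/G^K$. Under this identification $\cI_{p^k}$ corresponds to $\cT_k^{G_p}$.

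Fix $\omega$, and write $E=E_\omega$ and $\Phi=\Phi_\omega$. The primes of $E$ above $p$ are the $\gP=\tau^{-1}\gQ\cap E$ with $\tau\in G_p\backslash G/G^E$. They correspond to the orbits $O=G_p\tau\omega$ in $G\omega$, and $\gP$ has degree $|O|$. The order of $\N_{\Phi,E}(\gP)$ at $\gamma_0^{-1}\gQ$ is the sum of $\Phi(\gamma)$ over the $\gamma\in G^E\backslash G$ with $\gamma_0\gamma^{-1}\in G_p\tau G^E$. On putting $\tau'=\gamma_0\gamma^{-1}$, this becomes
\[
\sum_{\tau'\in G_p\tau G^E/G^E}(\tau'\Phi)(\gamma_0)=\sum_{\omega'\in O}\Phi_{\omega'}(\gamma_0).
\]
Hence $\N_{\Phi,E}(\gP)=\ga(\sum_{\omega'\in O}\Phi_{\omega'})$, and the formula follows.
\end{proof}

We shall take for $\Omega$ the sets $\cT_1$ and $\cT_2$, with the identity map, and the set $\cP$ of unordered pairs $\{\Phi,\Phi'\}$ of elements of $\cT_1$. In $\cP$ we allow $\Phi=\Phi'$, and the map to $\cT_2$ is addition.

\section{Euler products}\label{sec:euler}

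\subsection{The functions $Z_\chi$, $\Pi_\chi$ and $H_\chi$}
To treat the two counting problems together, put $(Z,\iota)=(Z_0,0)$ or $(Z_h,1)$. In both cases $xP(\log x)$ is the residue of $Z(s)x^s/s$ at $s=1$, and for $x>0$ we let $\Delta(x)$ be the counting function minus $xP(\log x)$. Lemma~\ref{lemm:basic} and orthogonality give
\begin{equation}\label{eq:chars}
Z(s)=\lambda\sum_\chi Z_\chi(s),\qquad\lambda=\frac{w_K}{2^\iota|\cC^w_K|},
\end{equation}
where $\chi$ runs over the characters of $\cC_K^w$ and
\[
Z_\chi(s)=\sum_{n\geq1}\sum_{\ga\in\cI_n}\frac{\chi(\ga)}{n^{s}}\quad(\iota=0),\qquad
Z_\chi(s)=\sum_{\substack{\ga\in I^w_K\\ \text{reduced}}}\frac{\chi(\ga)}{\hgt(\ga)^{s}}\quad(\iota=1).
\]
Each $Z_\chi$ is an Euler product; a subscript $p$ will denote an Euler factor. For unramified $p$, since $\chi(p\cO_K)=1$, we have
\begin{equation}\label{eq:Zp}
Z_{\chi,p}(s)=(1-p^{-2s})^\iota\sum_{k\geq0}\ \sum_{\Phi\in\cT_k^{G_p}}\chi(\ga(\Phi))\,p^{-ks}.
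\end{equation}
For ramified $p$ we have $|\cI_{p^k}|\leq(\ell k+1)^{2g}$, and a reduced ideal of $\cI_{p^k}$ has height $p^j$ with $j\in\frac1\ell\bZ_{\geq0}$ and $k-2<j\leq k$. So $Z_{\chi,p}$ is then a power series in $p^{-s/\ell}$ whose coefficients grow at most polynomially. Its constant term need not be $1$ when $\iota=1$.

Put
\[
\Pi_\chi(s)=L(\cT_1,\chi,s)=\sum_{n\geq1}\beta_\chi(n)n^{-s},\qquad H_\chi(s)=Z_\chi(s)/\Pi_\chi(s).
\]
Each $\Pi_{\chi,p}^{-1}$ is a polynomial in $p^{-s}$ of degree at most $d$ with all roots of modulus one. In particular $\beta_\chi(n)\ll n^\ve$. The fields $E_\Phi$, for $\Phi\in G\backslash\cT_1$, are totally imaginary because $\mathsf c\Phi\neq\Phi$, and their degrees add up to $d$. Let $D$ be the product of the absolute values of their discriminants, and put $A=D^{1/2}(2\pi)^{-d/2}$. The characters $\chi_\Phi$ are unramified, so Hecke's functional equation reads
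\begin{equation}\label{eq:FE}
\Pi_\chi(s)=\epsilon_\chi\Upsilon(s)\Pi_{\overline\chi}(1-s),\qquad\Upsilon(s)=A^{1-2s}\Bigl(\frac{\Gamma(1-s)}{\Gamma(s)}\Bigr)^{d/2}.
\end{equation}
Here $|\epsilon_\chi|=1$ and $\epsilon_{\overline\chi}=\overline{\epsilon_\chi}$, and $\epsilon_\chi=1$ if all the $\chi_\Phi$ are trivial.

Let $\cM$ be the monoid of finite products $\prod p^{j_p}$, where $j_p\in\frac1\ell\bZ_{\geq0}$ for ramified $p$ and $j_p\in\{0,2,3,4,\dots\}$ for the other primes. Then $m^\ell\in\bZ$ for $m\in\cM$, and $\sum_{m\in\cM}m^{-\sigma}$ converges for $\sigma>\frac12$.

\begin{prop}\label{prop:factor}
\textup{(i)} We have $H_\chi(s)=\sum_{m\in\cM}h_\chi(m)m^{-s}$, with $h_\chi(m)\ll m^\ve$.

\textup{(ii)} We have
\[
H_\chi(s)=\frac{L(\cT_2,\chi,2s)}{L(\cP,\chi,2s)\,\zeta(2s)^\iota}\;\Xi_\chi(s),
\]
where $\Xi_\chi$ is holomorphic and bounded on each half-plane $\sigma\geq\frac13+\ve$.

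\textup{(iii)} The function $H_\chi$ is holomorphic at $s=\frac12$.
\end{prop}

\begin{proof}
Let $p$ be unramified, put $z=p^{-s}$, and write $t(\Omega)=\sum_{\omega\in\Omega^{G_p}}\chi(\ga(\Phi_\omega))$. By Lemma~\ref{lemm:local}, this is the coefficient of $z$ in $L_p(\Omega,\chi,s)$. An element of $\cP$ fixed by $G_p$ is either a pair of fixed types or an orbit of length two. So the same lemma gives
\[
\Pi_{\chi,p}=1+t(\cT_1)z+t(\cP)z^2+\cdots.
\]
On the other hand $Z_{\chi,p}=1+t(\cT_1)z+(t(\cT_2)-\iota)z^2+\cdots$ by \eqref{eq:Zp}. Therefore
\[
H_{\chi,p}=1+\bigl(t(\cT_2)-t(\cP)-\iota\bigr)z^2+\cdots,
\]
and the Euler factor $\Xi_{\chi,p}$ defined by (ii) is congruent to $1$ modulo $z^3$. Both $H_{\chi,p}$ and $\Xi_{\chi,p}$ are obtained from $Z_{\chi,p}$ by multiplying by a bounded number of factors $(1-uz)^{\pm1}$ with $|u|=1$. Their coefficients of $z^k$ are thus $O((k+1)^b)$, uniformly in $p$. At ramified primes they are power series in $p^{-s/\ell}$ with coefficients of polynomial growth, and converge absolutely for $\sigma>0$. This proves (i) and (ii).

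The order of the pole of $L(\Omega,\chi,s)$ at $s=1$ is the number of orbits on which $\chi_\omega$ is trivial, since the other factors are finite and non-zero there. Let $\Phi\in\cT_2$ have $\chi_\Phi$ trivial. By \eqref{eq:sum} there is $\omega\in\cP$ with $\Phi_\omega=\Phi$. By \eqref{eq:trans}, $\chi_\omega=\chi_\Phi\circ\N_{E_\omega/E_\Phi}$ is trivial too. Different orbits of $\Phi$ give different orbits of $\omega$. So at $s=\frac12$ the pole of the denominator in (ii) has order at least that of the numerator.
\end{proof}

\subsection{Bounds on vertical lines}

\begin{prop}\label{prop:lindelof}
We have $\Pi_\chi(s)\ll|t|^\ve$ for $\sigma\geq\Theta+\ve$ and $|t|\geq1$. Put $\sigma_0=\max(\frac13,\frac\Theta2)$. Then $H_\chi$ is holomorphic for $\sigma>\sigma_0$, and $H_\chi(s)\ll(1+|t|)^\ve$ for $\sigma\geq\sigma_0+\ve$.
\end{prop}

\begin{proof}
Let $E\subseteq L$ and let $\tilde E$ be its Hilbert class field. Then $\tilde E\subseteq\tilde L$, and $\tilde L$ is Galois over $\bQ$. By the Aramata--Brauer theorem $\zeta_{\tilde L}/\zeta_{\tilde E}$ is entire. Now $\zeta_{\tilde E}$ is the product of the $L(\psi,s)$ over the characters $\psi$ of $\Pic(\cO_E)$. These factors are holomorphic away from $s=1$ and have no zero at $s=1$. Hence none of them vanishes for $\sigma>\Theta$.

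Littlewood's argument \cite[\S\,14.2]{Tit} now applies for $\sigma\geq\Theta+\ve$ and large $|t|$. The Borel--Carath\'eodory inequality gives $\log L(\psi,s)\ll\log|t|$. Since the logarithm is bounded for $\sigma\geq2$, the three circles theorem improves this to $(\log|t|)^{1-a}$. So $L(\psi,s)^{\pm1}\ll|t|^\ve$, and we conclude by Proposition~\ref{prop:factor}.
\end{proof}

Together with \eqref{eq:chars}, Propositions~\ref{prop:factor} and \ref{prop:lindelof} prove Theorem~\ref{theo:height}(ii).

\begin{proof}[Proof of Theorem~\ref{theo:upper}]
The series $Z$ converges for $\sigma>1$, so the case $\Theta=1$ is trivial. We may thus suppose that $\sigma=\Theta+\ve<1$. Perron's formula and a shift of contour give
\begin{equation}\label{eq:perron}
\int_0^x\Delta(u)\,du=\frac1{2\pi i}\int_{(\sigma)}Z(s)\frac{x^{s+1}}{s(s+1)}\,ds.
\end{equation}
For $x\geq1$ it follows that
\[
\int_x^{x+1}\Delta(u)\,du\ll x^\sigma\int_\bR|s|^\ve\min\bigl(|s|^{-1},x|s|^{-2}\bigr)\,dt\ll x^{\sigma+\ve}.
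\]
The counting function is non-decreasing, and the main term has derivative $O(x^\ve)$. Hence $\int_{x-1}^x\Delta-O(x^\ve)\leq\Delta(x)\leq\int_x^{x+1}\Delta+O(x^\ve)$ for $x\geq2$, and the theorem follows.
\end{proof}

\begin{rema}
The zeros of $\zeta_{\tilde L}$ enter the paper only through Proposition~\ref{prop:lindelof}. If $\cC^w_K$ is trivial, only zeta functions of subfields of $L$ occur, and $\tilde L$ may be replaced by $L$ in the definition of $\Theta$. As $L$ is a CM field, the case of (Z2) treated in \cite{Liu2} is then enough.
\end{rema}

\section{The Vorono\"{\i} expansion}\label{sec:voronoi}

From now on $g\geq2$ and $\Theta<\frac12+2^{-g-1}=1-\kappa$. Then $\kappa\geq\frac38$ and $\sigma_0=\frac13$, and $\kappa$ lies in the interval $(\frac13,1-\Theta)$. Fix $\eta$ with $0<\eta\leq1/(4d)$ such that $\sigma_\pm=\kappa\pm\eta$ also lie in this interval. By \eqref{eq:FE},
\[
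Z(s)=\Upsilon(s)R(s),\qquad R(s)=\lambda\sum_\chi\epsilon_\chi\Pi_{\overline\chi}(1-s)H_\chi(s).
\]
By Proposition~\ref{prop:lindelof}, $R$ is holomorphic and $O(|s|^\ve)$ on the strip $\sigma_-\leq\sigma\leq\sigma_+$.

\subsection{Approximation of $R$ by finite sums}
Fix a smooth function $W:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. If $\Psi$ is a Dirichlet series, let $\Psi^y$ be the finite sum obtained by multiplying the coefficient of $m^{-s}$ by $W(m/y)$.

\begin{lemm}\label{lemm:carlson}
Let $\Psi=\Pi_\chi$ and $\Theta<\sigma<1$, or let $\Psi=H_\chi$ and $\frac13<\sigma<1$. Then for all $U,y\geq1$,
\[
\int_{-U}^U|\Psi(s)-\Psi^y(s)|^4\,dt\ll Uy^{-a}+y^b.
\]
\end{lemm}

\begin{proof}
The Mellin transform $\tilde W(w)=\int_0^\infty W(u)u^{w-1}du$ continues to $\bC$ and decays rapidly in vertical strips. Its only pole is a simple one at $0$, with residue $1$. For $Y\geq1$ we have
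\[
\Psi^Y(s)=\frac1{2\pi i}\int_{(2)}\Psi(s+w)\tilde W(w)Y^w\,dw.
\]
Move the contour to $\Re(w)=-a_0$, where $a_0>0$ is so small that $\sigma-a_0$ is still in the stated range. Proposition~\ref{prop:lindelof} gives
\begin{equation}\label{eq:pointwise}
\Psi(s)-\Psi^Y(s)\ll Y^{-a_0}(1+|t|)^\ve+Y(1+|t|)^{-2}.
\end{equation}
The last term accounts for the possible pole of $\Pi_\chi$ at $s+w=1$. Taking $Y=y$, we see that the range $|t|\leq y^{2\ell}$ contributes $O(y^{2\ell+4})$.

Now let $T\leq|t|\leq2T$ with $T\geq y^{2\ell}$, and take $Y=T^{1/(2\ell)}\geq y$. By \eqref{eq:pointwise}, $\Psi-\Psi^Y\ll y^{-a_0/2}$. The square $(\Psi^Y-\Psi^y)^2$ is a Dirichlet polynomial with coefficients $O(m^\ve)$, supported on $y^2/4\leq m\leq Y^2$. Here $m$ is an integer in the first case and an element of $\cM$ in the second. In both cases the $m^\ell$ are distinct integers not exceeding $T$. The mean value theorem for Dirichlet polynomials, in the variable $t/\ell$, therefore gives
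\[
\int_{T\leq|t|\leq2T}|\Psi^Y-\Psi^y|^4\,dt\ll T\sum_{m\geq y^2/4}m^{-2\sigma+2\ve}\ll Ty^{-a}.
\]
We used $2\sigma>1$ in the first case and $2\sigma>\frac12$ in the second. It remains to sum over dyadic values $T\leq U$.
\end{proof}

Since $\Psi^1=0$, the lemma also gives $\int_{-U}^U|\Psi|^4\ll U$, and then $\int_{-U}^U|\Psi^y|^4\ll U+y^b$. Put
\[
R_y(s)=\lambda\sum_\chi\epsilon_\chi\Pi^y_{\overline\chi}(1-s)H^y_\chi(s)=\sum_{r\in\cR}c_y(r)r^{s-1}.
\]
Here $\cR$ is the group of finite products $\prod p^{k_p}$, with $k_p\in\frac1\ell\bZ$ for ramified $p$ and $k_p\in\bZ$ otherwise. (When $\iota=0$ only rational $r$ occur.) By the Cauchy--Schwarz inequality, with new values of $a$ and $b$,
\begin{equation}\label{eq:RRy}
\int_{-U}^U|(R-R_y)(\sigma_\pm+it)|^2\,dt\ll Uy^{-a}+y^b.
\end{equation}

For $r\in\cR$ define
\begin{equation}\label{eq:cr}
c(r)=\lambda\sum_\chi\epsilon_\chi c_\chi(r),\qquad c_\chi(r)=\sum_{\substack{n\geq1,\ m\in\cM\\ n/m=r}}\frac{\beta_{\overline\chi}(n)h_\chi(m)}{m}.
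\end{equation}
The series converges absolutely, and $c_y(r)$ is given by the same formula with the weight $W(n/y)W(m/y)$ inserted. Pairing $\chi$ with $\overline\chi$ shows that $c(r)$ and $c_y(r)$ are real. Write $\|c\|^2=\sum_rc(r)^2r^{2\kappa-2}$.

\begin{lemm}\label{lemm:coeffs}
We have $\|c\|<\infty$ and $\|c-c_y\|\ll y^{-a}$.
\end{lemm}

\begin{proof}
If $r=n/m$, then $r^{\kappa-1}/m=n^{\kappa-1}m^{-\kappa}$. Also $0\leq1-W(n/y)W(m/y)\leq(2nm/y)^{\ve/2}$. Hence
\[
\|c-c_y\|^2\ll y^{-\ve}\sum_{n/m=n'/m'}(nn')^{\kappa-1+\ve}(mm')^{-\kappa+\ve}.
\]
The sum is an Euler product, and each factor converges when $\ve$ is small. At an unramified prime let $i,j,i',j'$ be the exponents of $n,m,n',m'$. Then $i-j=i'-j'$ and $j,j'\neq1$. Unless all four vanish, this forces $i+i'\geq2$ or $j+j'\geq4$. The factor is therefore $1+O(p^{2\kappa-2+2\ve}+p^{-4\kappa+4\ve})$. Since $\frac14<\kappa<\frac12$, the product converges for small $\ve$. The first assertion is the case $y=1$.
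\end{proof}

\subsection{The expansion in mean square}
Put
\[
\xi(r)=2\pi d\,(r/D)^{1/d},\qquad u(r)=\frac{D^{1/(2d)}}{\pi\sqrt d}\,c(r)r^{\kappa-1}.
\]
Define $u_y(r)$ in the same way from $c_y(r)$, and let
\[
Q_y(v)=\sum_ru_y(r)\cos\Bigl(\xi(r)v-\frac{3\pi}4\Bigr).
\]
This sum has $O(y^b)$ terms, each of size $O(y^b)$ and with $1/y\leq r\leq y$. The following is the precise form of \eqref{eq:formal}.

\begin{theo}\label{theo:voronoi}
For all $X,y\geq1$,
\[
\int_0^X\bigl|\Delta(x)-x^\kappa Q_y(x^{1/d})\bigr|^2dx\ll X^{1+2\kappa}\bigl(y^{-a}+y^bX^{-a}\bigr).
\]
\end{theo}

\begin{proof}
We use the transform $\hat f(s)=\int_0^\infty f(x)x^{-s-1}dx$. Plancherel's formula for it is $\int_0^\infty|f|^2x^{-2\sigma-1}dx=\frac1{2\pi}\int_\bR|\hat f(s)|^2dt$.

\emph{The kernel.} Let $\cJ(x)=\sqrt x\,J_1(2\pi d(x/D)^{1/d})$, and put $w=\frac12+\frac d2(s-\frac12)$. We have $\int_0^\infty J_1(v)v^{-2w}dv=2^{-2w}\Gamma(1-w)/\Gamma(1+w)$, with absolute convergence for $\frac14<\Re(w)<1$. It follows that
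\[
\hat\cJ(s)=A^{1-2s}\Bigl(\frac d2\Bigr)^{2w}\frac{\Gamma(1-w)}{\Gamma(1+w)}\qquad\Bigl(\kappa<\sigma<\frac12+\frac1d\Bigr).
\]
We use this formula to define $\hat\cJ$ on the whole strip $\sigma_-\leq\sigma\leq\sigma_+$. There $\frac18\leq\Re(w)\leq\frac38$, so $\hat\cJ$ is holomorphic and has no zero. Stirling's formula gives
\[
\Gamma(s)^{k}=(2\pi)^{(k-1)/2}k^{k/2-ks}\,\Gamma\Bigl(ks-\frac{k-1}2\Bigr)\bigl(1+O(|s|^{-1})\bigr).
\]
Take $k=d/2$, and apply this to $s$ and to $1-s$. The arguments of $\Gamma$ on the right are then $w$ and $1-w$. Since $1/s=(k/w)(1+O(|s|^{-1}))$, we obtain on the strip
\begin{equation}\label{eq:stirling}
\frac{\Upsilon(s)}s=\hat\cJ(s)\bigl(1+O(|s|^{-1})\bigr),\qquad|\hat\cJ(s)|\asymp(1+|t|)^{-1/2-d(\sigma-\kappa)}.
\end{equation}

\emph{The transform of $\Delta$.} On the line $\sigma=\sigma_+$, both $\Pi_\chi(s)$ and $Z(s)$ are $O(|s|^{1/2-d\eta+\ve})$, by \eqref{eq:FE} and \eqref{eq:stirling}. The Phragm\'en--Lindel\"of principle for $\Pi_\chi$ and the bound for $H_\chi$ show that $Z(s)\ll|t|^{1/2}$ for $\sigma\geq\sigma_+$ and $|t|\geq1$. The only pole of $Z$ in this half-plane is at $s=1$. So \eqref{eq:perron} holds with $\sigma=\sigma_+$. Moreover $Z(s)/s$ is square-integrable on that line. By Parseval's formula, the integral over $[0,x]$ of its inverse transform in the $L^2$ sense is the right side of \eqref{eq:perron}. That inverse transform therefore equals $\Delta$ almost everywhere.

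Let $S_y(x)=\sum_rc_y(r)r^{-1}\cJ(rx)$. On $\sigma=\sigma_+$, the transform of $\Delta-S_y$ is
\[
\cE(s)=\frac{Z(s)}s-\hat\cJ(s)R_y(s)=\hat\cJ(s)\bigl(R(s)-R_y(s)+O(|s|^{-1+\ve})\bigr).
\]
This function is holomorphic on the strip. By \eqref{eq:RRy} and \eqref{eq:stirling}, for $U\geq1$,
\begin{equation}\label{eq:dyadic}
\int_{U\leq1+|t|\leq2U}|\cE(\sigma_\pm+it)|^2dt\ll U^{\mp2d\eta}\Bigl(y^{-a}+\frac{y^b}U\Bigr).
\end{equation}

\emph{Two lines.} Put $T=X^{1/d}$, $\cE_-(s)=\cE(s)e^{(s/T)^2}$ and $\cE_+=\cE-\cE_-$. Write correspondingly $\Delta-S_y=f_-+f_+$. Since $\cE_-$ has Gaussian decay, its inverse transform $f_-$ may be computed on $\sigma=\sigma_-$. On the strip we have
\[
e^{(s/T)^2}\ll\min(1,T^2/|s|^2),\qquad1-e^{(s/T)^2}\ll\min(1,|s|^2/T^2).
\]
Apply Plancherel's formula to $f_\pm$ on $\sigma=\sigma_\pm$, and use \eqref{eq:dyadic} with $U=1,2,4,\dots$. As $X^{2\eta}=T^{2d\eta}$ and $2d\eta\leq\frac12$, we get
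\begin{align*}
\int_0^X|f_\pm|^2dx&\ll X^{1+2\sigma_\pm}\int_\bR|\cE_\pm(\sigma_\pm+it)|^2dt\\
&\ll X^{1+2\kappa}\sum_U\min\Bigl(\frac UT,\frac TU\Bigr)^{2d\eta}\Bigl(y^{-a}+\frac{y^b}U\Bigr)
\ll X^{1+2\kappa}\bigl(y^{-a}+y^bX^{-2\eta}\bigr).
\end{align*}
Finally, $J_1(v)=\sqrt{2/(\pi v)}\cos(v-3\pi/4)+O(v^{-3/2})$ for all $v>0$. Hence $S_y(x)=x^\kappa Q_y(x^{1/d})+O(y^bx^{\kappa-1/d})$, and the theorem follows.
\end{proof}

\begin{coro}\label{coro:meansq}
The formula of Theorem~\ref{theo:main}\textup{(i)} holds with
\begin{equation}\label{eq:CK}
C_K=\frac{D^{1/d}}{(4d-2)\pi^2}\sum_{r\in\cR}\frac{c(r)^2}{r^{1+1/d}}.
\end{equation}
\end{coro}

\begin{proof}
If $c_y(r)\neq0$, then $r^\ell$ is a quotient of two integers not exceeding $y^\ell$. So the frequencies of $Q_y$, and their non-zero differences, are $\gg y^{-b}$ in absolute value. For $\xi\neq0$, integration by parts gives $\int_0^Xx^{2\kappa}e^{i\xi x^{1/d}}dx\ll X^{1+2\kappa-1/d}/|\xi|$. Hence
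\[
\int_0^Xx^{2\kappa}Q_y(x^{1/d})^2dx=X^{1+2\kappa}\Bigl(\frac{D^{1/d}\|c_y\|^2}{2\pi^2d(1+2\kappa)}+O(y^bX^{-1/d})\Bigr).
\]
Take for $y$ a small positive power of $X$, and apply Theorem~\ref{theo:voronoi}, Lemma~\ref{lemm:coeffs} and the triangle inequality in $L^2$.
\end{proof}

\section{The coefficients $c(r)$ and the limit law}\label{sec:law}

\subsection{Non-vanishing}
For $0<\sigma<1$ we have the absolutely convergent expansion
\[
R_{\chi,p}(s):=\Pi_{\overline\chi,p}(1-s)H_{\chi,p}(s)=\sum_kc_{\chi,p}(k)p^{k(s-1)},
\]
where $k\in\frac1\ell\bZ$ or $k\in\bZ$ according as $p$ is ramified or not. By \eqref{eq:cr},
\begin{equation}\label{eq:mult}
c_\chi\Bigl(\prod_pp^{k_p}\Bigr)=\prod_pc_{\chi,p}(k_p),
\end{equation}
the product being over all primes. Let $p$ be unramified. Then $c_{\chi,p}(k)=\sum_{i-j=k}\beta_{\overline\chi}(p^i)h_jp^{-j}$, where $h_j$ is the coefficient of $p^{-js}$ in $H_{\chi,p}$. Since $h_0=1$ and $h_1=0$, we have, uniformly in $p$,
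\begin{equation}\label{eq:cp}
\begin{gathered}
c_{\chi,p}(0)=1+O(p^{-2}),\qquad c_{\chi,p}(1)=\beta_{\overline\chi}(p)+O(p^{-2}),\\
c_{\chi,p}(k)\ll(|k|+1)^bp^{\min(k,0)}.
\end{gathered}
\end{equation}

\begin{prop}\label{prop:nonzero}
There is $r_0\in\cR$ with $c(r_0)\neq0$. In particular $C_K>0$.
\end{prop}

\begin{proof}
Let $\cS$ be the set of characters $\chi$ such that $Z_{\chi,p}=Z_{1,p}$ for all but finitely many $p$. For unramified $p$, this equality means by \eqref{eq:Zp} that $\chi$ is trivial on all the $\cI_{p^k}$. So $\cS$ is a group. If $\chi\in\cS$, Lemma~\ref{lemm:local} shows that $\Pi_\chi$ and $\Pi_1$ have almost all their Euler factors in common. Their poles at $s=1$ then have the same order, so $\chi_\Phi$ is trivial for every $\Phi\in\cT_1$. Hence
\begin{equation}\label{eq:S}
\Pi_\chi=\Pi_{\overline\chi}=\Pi_1\quad\text{and}\quad\epsilon_\chi=1\qquad(\chi\in\cS).
\end{equation}

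Choose a finite set $\Sigma$ of primes, containing the ramified ones, such that for $p\notin\Sigma$:
\begin{itemize}
\item $Z_{\chi,p}=Z_{1,p}$, and so $R_{\chi,p}=R_{1,p}$, for every $\chi\in\cS$;
\item $c_{1,p}(0)\neq0$;
\item no $H_{\chi,p}$ vanishes on the line $\sigma=1$.
\end{itemize}
For each $\chi\notin\cS$ choose a prime $p=p_\chi\notin\Sigma$ with $Z_{\chi,p}\neq Z_{1,p}$, in such a way that these primes are distinct.

We claim that, for $p=p_\chi$, the function $R_{1,p}$ is not a scalar multiple of $R_{\chi,p}$. Indeed, $R_{\chi,p}$ is meromorphic for $\sigma>0$. By the choice of $\Sigma$, its poles there are exactly those of $\Pi_{\overline\chi,p}(1-s)$, with multiplicity, and they determine $\Pi_{\overline\chi,p}$. Proportionality would thus give $\Pi_{\overline\chi,p}=\Pi_{1,p}$, and by conjugation $\Pi_{\chi,p}=\Pi_{1,p}$. Then $Z_{\chi,p}$ and $Z_{1,p}$ would be proportional. Both have constant term $1$, so they would be equal. This proves the claim.

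Consequently there is a finitely supported function $\theta_\chi:\bZ\to\bC$ with
\[
\sum_k\theta_\chi(k)c_{\chi,p_\chi}(k)=0,\qquad\sum_k\theta_\chi(k)c_{1,p_\chi}(k)=1.
\]
Let $r=\prod_{p\in\Sigma}p^{k_p}\in\cR$. Multiply $c(r\prod_{\chi\notin\cS}p_\chi^{k_\chi})$ by $\prod_{\chi\notin\cS}\theta_\chi(k_\chi)$ and sum over all the $k_\chi$. By \eqref{eq:mult}, every character outside $\cS$ contributes zero. By \eqref{eq:S}, what remains is
\[
\lambda\prod_{p\notin\Sigma\cup\{p_\chi\mid\chi\notin\cS\}}c_{1,p}(0)\ \cdot\ \sum_{\chi\in\cS}\prod_{p\in\Sigma}c_{\chi,p}(k_p).
\]
The infinite product is non-zero by \eqref{eq:cp}.

Suppose that $c$ vanishes identically. Then the last sum vanishes for all $(k_p)_{p\in\Sigma}$, so $\sum_{\chi\in\cS}\prod_{p\in\Sigma}R_{\chi,p}(\frac12)=0$. By \eqref{eq:S}, $R_{\chi,p}(\frac12)=Z_{\chi,p}(\frac12)$ for $\chi\in\cS$. But $\cS$ is a group, so orthogonality shows that $\sum_{\chi\in\cS}\prod_{p\in\Sigma}Z_{\chi,p}(\frac12)$ is a sum over ideals of non-negative terms. The ideal $\cO_K$ contributes $|\cS|$, which is a contradiction.
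\end{proof}

With Corollary~\ref{coro:meansq}, this proves Theorem~\ref{theo:main}(i).

Fix $r_0$ as in the proposition. By a \emph{class} we mean a coset in $\cR$ of the group of $d$-th powers of positive rationals. Let $\cQ$ be the set of sufficiently large primes that split completely in $\tilde L$; it has positive density by Chebotarev's theorem. For $q\in\cQ$ let $\cK_q$ be the class of $r_0q$. These classes are distinct.

\begin{lemm}\label{lemm:split}
For $q\in\cQ$ we have $|u(r_0q)|\gg q^{\kappa-1}$ and $\sum_{r\in\cK_q}u(r)^2\ll q^{2\kappa-2}$.
\end{lemm}

\begin{proof}
The primes above $q$ in any subfield of $L$ are principal, and $G_q$ is trivial. So $\Pi_{\chi,q}=(1-q^{-s})^{-d}$ for every $\chi$. By Lemma~\ref{lemm:local}, $\chi(\ga(\Phi))=1$ for all $\Phi\in\cT_1$, and hence by \eqref{eq:sum} for all $\Phi\in\cT_k$. Thus $R_{\chi,q}$ does not depend on $\chi$. If $q$ does not occur in $r$, then \eqref{eq:mult} gives
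\[
u(rq^k)=u(r)\,\frac{c_{1,q}(k)}{c_{1,q}(0)}\,q^{k(\kappa-1)}.
\]
The first assertion follows, because $c_{1,q}(1)=d+O(q^{-2})$ by \eqref{eq:cp}.

In an element of $\cK_q$ the exponent $k$ of $q$ is congruent to $1$ modulo $d$, so $k\geq1$ or $k\leq1-d$. By \eqref{eq:cp},
\[
\sum_{r\in\cK_q}u(r)^2\ll\|c\|^2\bigl(q^{2\kappa-2}+q^{-2\kappa(d-1)}\bigr).
\]
The second term is at most the first, since $\kappa d=(d-1)/2\geq1$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{theo:main}}
Let $\Lambda\subset\bR$ be the $\bQ$-vector space spanned by the $\xi(r)$, with the discrete topology. Its dual group is compact; we give it the Haar probability measure and write $\bE$ for the integral. Each $\xi\in\Lambda$ defines a character $\se_\xi$ of the dual group. By Lemma~\ref{lemm:coeffs}, the series
\[
Y=\sum_{r\in\cR}u(r)\,\Re\bigl(e^{-3\pi i/4}\se_{\xi(r)}\bigr)
\]
converges in $L^2$. It is also the $L^2$ limit of the finite sums $Y_y$ formed with $u_y$ in place of $u$.

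Choose $x$ uniformly in $[1,X]$ and let $X\to\infty$. The mean of $e^{i\xi x^{1/d}}$ tends to $0$ for each $\xi\neq0$. So, for fixed $y$, the moments of the bounded function $Q_y(x^{1/d})$ tend to those of $Y_y$, and it converges in law to $Y_y$. Applying Theorem~\ref{theo:voronoi} on dyadic intervals gives
\[
\limsup_{X\to\infty}\frac1X\int_1^X\bigl|x^{-\kappa}\Delta(x)-Q_y(x^{1/d})\bigr|^2dx\ll y^{-a}.
\]
Letting $y\to\infty$, we conclude that $x^{-\kappa}\Delta(x)$ converges in law to $Y$.

By a theorem of Besicovitch \cite{Bes}, the finite products $\prod p^{j_p/(d\ell)}$ with integers $0\leq j_p<d\ell$ are linearly independent over $\bQ$. Hence $\Lambda$ is the direct sum of the lines $\bQ\xi(r)$, one for each class, and its dual group is the corresponding product. The subseries $Y_\cK$ of $Y$ over the different classes $\cK$ are therefore independent.

Let $\tau\in\bR$ and $q\in\cQ$, and write $V=Y_{\cK_q}$ and $\xi=\xi(r_0q)$. Bessel's inequality gives
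\[
|\bE e^{i\tau V}|^2\leq1-\bigl|\bE\bigl(e^{i\tau V}\overline{\se_\xi}\bigr)\bigr|^2.
\]
We have $|e^{iv}-1-iv|\leq v^2/2$ for real $v$, while $\bE\,\overline{\se_\xi}=0$ and $|\bE(V\overline{\se_\xi})|=\frac12|u(r_0q)|$. By Lemma~\ref{lemm:split},
\[
\bigl|\bE\bigl(e^{i\tau V}\overline{\se_\xi}\bigr)\bigr|\geq\tfrac12|\tau u(r_0q)|-\tfrac12\tau^2\,\bE V^2\gg|\tau|q^{\kappa-1},
\]
provided that $q\geq q_0:=b|\tau|^{1/(1-\kappa)}$. By independence and the positive density of $\cQ$, for large $|\tau|$ we get
\[
|\bE e^{i\tau Y}|\leq\exp\Bigl(-a\tau^2\sum_{q\in\cQ,\ q\geq q_0}q^{2\kappa-2}\Bigr)\leq\exp\Bigl(-\frac{a\,|\tau|^{1/(1-\kappa)}}{\log|\tau|}\Bigr).
\]
Since $1/(1-\kappa)>1$, the integral $f_K(z)=\frac1{2\pi}\int_\bR e^{-i\tau z}\,\bE e^{i\tau Y}\,d\tau$ defines an entire function. Its restriction to $\bR$ is the density of $Y$. This proves (ii).

The probability that $1/M\leq|Y|\leq M$ tends to $1$ as $M\to\infty$, which gives the first assertion of (iii). A non-zero entire function cannot vanish on a half-line. So $Y>M$ and $Y<-M$ both have positive probability for every $M$, which gives the second. \qed

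\section{An example with $g=2$}\label{sec:example}

Let $K=\bQ(\zeta_5)$. Its class number is one, so $\tilde L=K$ is a CM field, and the case of (Z2) that we need is covered by \cite{Liu2}. The totally positive units of $\bQ(\sqrt5)$ are squares, so the proof of Lemma~\ref{lemm:basic} shows that $\cC^w_K$ is trivial. Here $d=4$, $D=125$, $\kappa=\frac38$ and $\Pi_1=\zeta_K$.

Let $\psi$ be the quadratic character modulo $5$, and put $z=p^{-s}$. The series $\sum_k|\cI_{p^k}|z^k$ equals $(1+z)(1-z)^{-3}$ if $p\equiv1\pmod5$. It equals $(1-z)^{-1}$ if $p=5$, and $(1-z^2)^{-1}$ otherwise. In agreement with \cite[Proposition 5.1]{Box}, this gives
\[
Z_0(s)=\frac{10\,\zeta_K(s)}{L(\psi,2s)}.
\]
The residue at $s=1$ is $10\log\frac{1+\sqrt5}2$, by the class number formula and the value $L(\psi,2)=4\pi^2/(25\sqrt5)$. Let $\beta(n)$ be the number of integral ideals of $K$ of norm $n$, taken to be $0$ if $n\notin\bZ$. Granting (Z2) for $K$, Theorem~\ref{theo:main}(i) gives
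\[
\int_1^X\Bigl(\cN(K,x)-10x\log\frac{1+\sqrt5}2\Bigr)^2dx\sim C_KX^{7/4},
\]
where
\[
C_K=\frac{50\cdot5^{3/4}}{7\pi^2}\sum_{r\in\bQ_{>0}}\frac1{r^{5/4}}\Bigl(\sum_{k\geq1}\frac{\mu(k)\psi(k)\beta(rk^2)}{k^2}\Bigr)^2.
\]

\end{document}
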